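\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A universal dominated Koml\'os theorem in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_\Psi$ and $L_\Theta$ be Orlicz spaces given by arbitrary finite Young functions. We show that every sequence in the unit ball of $L_\Psi$ has one subsequence that satisfies, in any order, all linear $L_\Psi$--$L_\Theta$ maximal inequalities valid for exchangeable sequences. The constants increase by a factor of at most $2+\eps$, or $1+\eps$ if $\Psi\in\Delta_2$, and both $2$ and $1$ are optimal. This characterises the summability methods for which the order bounded Koml\'os theorem of Delbaen and Owari holds, with no $\Delta_2$-condition and no assumption of convergence in probability. For Ces\`aro means with a polynomial rate, for Ces\`aro means of fractional order and for Euler means, we find all admissible pairs $(\Psi,\Theta)$ explicitly.
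\end{abstract}

\section{Introduction}

\noindent\textbf{Notation.} We work on an arbitrary probability space $(\Omega,\mathcal F,\PP)$. A \emph{Young function} is an even convex function $\Psi:\R\to[0,\infty)$ with $\Psi(0)=0$ and $\Psi\not\equiv0$. The Orlicz space $L_\Psi$ carries the Luxemburg norm $\|\cdot\|_\Psi$, whose unit ball is $\BB_\Psi=\{\xi:\E\Psi(\xi)\le1\}$. We write $\Psi\in\Delta_2$ if $\Psi(2t)=O(\Psi(t))$ as $t\to\infty$. The letter $\Phi$ is reserved for superlinear Young functions, and $\Phi^*$ is the conjugate. A sequence $(\zeta_N)$ is \emph{order bounded} in $L_\Psi$ if $\sup_N|\zeta_N|\in L_\Psi$. It \emph{converges in order} if it also converges a.s.

\medskip
By Koml\'os's theorem \cite{Ko}, a bounded sequence in $L_1$ has a subsequence all of whose subsequences have Ces\`aro means converging a.s.\ to one integrable limit. Delbaen and Owari \cite[Section 3]{DO} obtained convergence in order in the \emph{dual Orlicz spaces} $L_{\Phi^*}$, $\Phi\in\Delta_2$, for bounded sequences that converge in probability. They deduced that every bounded sequence in such a space has order convergent forward convex combinations. This is the key to their description of weak* lower semicontinuous convex functions. They left open whether convergence in probability is needed for the Ces\`aro means themselves.

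We treat the general form of this problem. Which averages can be prescribed in advance, in which Orlicz space are they dominated, and how large is the dominating function?

Call a real matrix $A=(a_{Nk})_{N\ge1,k\ge0}$ with absolutely summable rows a \emph{method}. For an $L_1$-bounded sequence $\eta=(\eta_0,\eta_1,\dots)$ put
\[
 A_N\eta=\sum_{k\ge0}a_{Nk}\eta_k,\qquad M_A\eta=\sup_N|A_N\eta|.
\]
The coordinate $\eta_0$ is reserved for the Ces\`aro limit of the others. Thus $A_N\eta$ can be an average or a normalised error such as $N^{-1/r}\sum_{k=1}^N(\eta_k-\eta_0)$. Square functions and variation norms of averages also have the form $M_A$. For Young functions $\Psi,\Theta$ define
\[
 \kappa(A)=\kappa_{\Psi,\Theta}(A)=\sup_Z\|M_AZ\|_\Theta\in[0,\infty].
\]
Here $(Z_k)_{k\ge1}$ runs through the exchangeable sequences, on any probability space, with $\|Z_1\|_\Psi\le1$, and $Z_0=\lim_N\frac1N\sum_{k=1}^NZ_k$. The number $\kappa(A)$ can be computed from i.i.d.\ sequences alone (Lemma~\ref{lem:iid}).

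Passing to a subsequence does not change the law of $Z$, so $\kappa(A)=\infty$ is an obstruction to a dominated Koml\'os theorem. Our main result (Theorem~\ref{thm:main}) says that it is the only one, and that the subsequence need not depend on the method. Given $\eps>0$, every sequence in $\BB_\Psi$ has a subsequence, with Ces\`aro limit $\xi$, such that
\begin{equation}\label{eq:intro}
 \|M_A(\xi,\xi_{n_1},\xi_{n_2},\dots)\|_\Theta\le(2+\eps)\,\kappa(A)
 \qquad\text{for every method }A.
\end{equation}
When $\kappa(A)<\infty$, a.s.\ convergence carries over from i.i.d.\ sequences as well. If $\Psi\in\Delta_2$, the constant $2$ can be replaced by $1$. In general it cannot be lowered, even for a.s.\ convergent sequences in dual Orlicz spaces (Theorem~\ref{thm:sharp}).

Section~\ref{sec:explicit} decides when $\kappa(A)<\infty$ for several classical methods. In a dual Orlicz space with lower index $q$, the Ces\`aro means of order $\alpha\in(0,1]$ are admissible exactly when $\alpha>1/q$, and the Euler means exactly when $q>2$. Ordinary Ces\`aro means converge in order at the rate $N^{-\delta}$, $\delta>0$, exactly when the space is reflexive and $\delta<\min(1/2,1-1/q)$ (Corollary~\ref{cor:dual}). The case $\alpha=1$ is the question of \cite{DO}.

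The closest work on order convergence is that of Tantrawan, Leung and Gao \cite{TLG}, which concerns ordinary Ces\`aro means and $\Theta=\Psi$. They removed the assumption of convergence in probability in reflexive Orlicz spaces, and showed that $\Psi^*\in\Delta_2$ is necessary.

That limit theorems for i.i.d.\ sequences pass to subsequences is Chatterji's subsequence principle; see \cite{Ch} for the Marcinkiewicz--Zygmund law. Aldous \cite{Al} proved it for a.s.\ and distributional limit theorems. Permutation invariant versions are due to Berkes \cite{Be} and Berkes and Tichy \cite{BT}. Berkes, Stefanescu and Tichy \cite{BST} give a uniform version for functionals $f_k(a_1\xi_{n_1},\dots,a_k\xi_{n_k})$.

From \cite{Al} we take the idea of replacing the terms of a limiting exchangeable sequence one at a time. From \cite{DO} we take the splitting into a uniformly integrable part and a disjoint part. The new difficulty in \eqref{eq:intro} is uniformity over all maximal operators, in spaces where a variable with small $\E\Psi(\xi)$ need not have small norm. We handle it by passing to a Lipschitz envelope in the space of laws and merging its near-maximisers into a single law (Lemma~\ref{lem:merge}).

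\section{Maximal Functions of Exchangeable Sequences}

Fix Young functions $\Psi,\Theta$, and note that $|t|\le C(1+\Psi(t))$ for some $C$. Write $\nu(f)=\int f\,d\nu$, and let $\cP$ be the set of probability laws $\nu$ on $\R$ with $\nu(\Psi)<\infty$. Let $\bar\nu$ be the mean of $\nu$ and $Q_\nu$ its quantile function. We use the metric
\[
 d(\nu,\mu)=\int_0^1\bigl(|Q_\nu-Q_\mu|+|\Psi(Q_\nu)-\Psi(Q_\mu)|\bigr)\,ds .
\]
Then $\cP$ is separable, finitely supported laws are dense, and $|\nu(\Psi)-\mu(\Psi)|\le d(\nu,\mu)$. By Scheff\'e's lemma, $\nu_j\to\mu$ in $\cP$ if and only if $\nu_j\to\mu$ weakly and $\nu_j(\Psi)\to\mu(\Psi)$.

Let $X^\nu=(\bar\nu,X_1,X_2,\dots)$, where the $X_k$ are i.i.d.\ with law $\nu$, and let $\one=(1,1,\dots)$. By de Finetti's theorem, the sequences $Z$ in the definition of $\kappa$ are the mixtures of the $X^\nu$ over probabilities $\pi$ on $\cP$ with $\int\nu(\Psi)\,\pi(d\nu)\le1$. For $k\ge1$ put $c_k=c_k(A)=\sup_N|a_{Nk}|$.

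For an $L_1$-bounded sequence $W$ and a $\sigma$-field $\mathcal G$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 \Theta\bigl(M_A\E[W\mid\mathcal G]\bigr)\le\E[\Theta(M_AW)\mid\mathcal G].
\end{equation}
We shall use its standard consequences, symmetrisation and contraction (see \cite[Chapters 4 and 6]{LT}). Let $\nu^s$ be the law of $X_1$ times an independent random sign. Then
\begin{equation}\label{eq:sym}
 \E\Theta\bigl(M_A(X^\nu-\bar\nu\one)\bigr)\le\E\Theta(2M_AX^{\nu^s}),
\end{equation}
and the right side does not decrease if $|X_1|$ is replaced by a larger variable. Also,
\begin{equation}\label{eq:col}
 \E\Theta\Bigl(\sup_{k\ge1}c_k|X_k|\Bigr)\le\E\Theta(M_AX^\nu)\qquad\text{if $\nu$ is symmetric.}
\end{equation}
To see this, fix the moduli $|X_j|$ and condition on the sign of $X_k$ in \eqref{eq:jensen}. The average of $\Theta(M_AX^\nu)$ over the signs is then at least $\Theta(c_k|X_k|)$, for each $k$.

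The next lemma is due to Ranga Rao \cite{RR}. Its short proof is recalled in the Appendix.

\begin{lemma}\label{lem:rao}
Let $V_n\to V$ in law in a separable metric space, and let $g\ge0$ be continuous with $\E g(V_n)\to\E g(V)<\infty$. Then $\E f(V_n)\to\E f(V)$ uniformly over any family of functions $f$ that is equicontinuous at each point and satisfies $|f|\le g$.
\end{lemma}

A locally uniformly bounded family of convex functions on $\R^k$ is equicontinuous. So if $\mathcal C_R$ is the set of convex functions $f$ on $\R$ with $0\le f\le R(1+\Psi)$, then
\begin{equation}\label{eq:CR}
 \nu_j\to\mu\text{ in }\cP\quad\Longrightarrow\quad\sup_{f\in\mathcal C_R}|\nu_j(f)-\mu(f)|\to0 .
\end{equation}

\begin{lemma}\label{lem:iid}
A method $A$ satisfies $\kappa(A)\le1$ if and only if there is $\lambda\in[0,1]$ with
\begin{equation}\label{eq:lambda}
 \E\Theta(M_AX^\nu)\le1-\lambda+\lambda\nu(\Psi)\qquad\text{for all }\nu\in\cP .
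\end{equation}
\end{lemma}

\begin{proof}
Sufficiency follows by mixing. For necessity, let $\varphi(s)$, $s\ge0$, be the supremum of $\E\Theta(M_AZ)$ over exchangeable $Z$ with $\E\Psi(Z_1)\le s$. This function is nonnegative and nondecreasing, and it is concave by mixing. Since $\varphi(1)\le1$, it is finite. If $\lambda\ge0$ is its right derivative at $1$, then $\varphi(s)\le1+\lambda(s-1)$. Taking $s=0$ gives $\lambda\le1$.
\end{proof}

Let $\cA=\{A:\kappa(A)\le1\}$. For $A\in\cA$, let $\lambda_A$ be the least $\lambda\in[0,1]$ satisfying \eqref{eq:lambda}. Applying \eqref{eq:col} to $X_k=\pm1/\|1\|_\Psi$ shows that
\begin{equation}\label{eq:cstar}
 c^*:=\sup\{c_k(A):A\in\cA,\ k\ge1\}<\infty .
\end{equation}
For $0<\theta<1$, $k\ge0$, $x\in\R^k$ and $\nu\in\cP$, define
\[
 G^A_\theta(x;\nu)=\E\Theta\bigl(\theta M_A(\bar\nu,x_1,\dots,x_k,X_{k+1},X_{k+2},\dots)\bigr),
 \qquad g(x,\nu)=1+\nu(\Psi)+\sum_{l=1}^k\Psi(x_l),
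\]
where the $X_l$ are i.i.d.\ with law $\nu$. The function $G^A_\theta$ is convex in $x$ and nondecreasing in $\theta$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
 \int G^A_\theta(x,y;\nu)\,\nu(dy)=G^A_\theta(x;\nu).
\end{equation}

\begin{lemma}\label{lem:growth}
For $A\in\cA$, $k\ge1$ and $x\in\R^k$, we have $G^A_\theta(x;\nu)\le\bigl(\frac{2k}{1-\theta}\bigr)^kg(x,\nu)$.
\end{lemma}

\begin{proof}
Take independent variables $X_l,\beta_l,V_l$, $l\ge1$. Here $X_l$ has law $\nu$, $\beta_l$ is Bernoulli with mean $\theta$, and $V_l$ is uniform on the list $\pm\theta x_1,\dots,\pm\theta x_k$. The variables $Y_l=\beta_lX_l+(1-\beta_l)V_l$ are i.i.d.\ with mean $Y_0:=\theta\bar\nu$. By \eqref{eq:lambda}, $\E\Theta(M_AY)\le g(x,\nu)$.

The event $F=\{\beta_l=0,\ V_l=\theta x_l\text{ for all }l\le k\}$ is independent of $(X_l)$ and has probability at least $((1-\theta)/2k)^k$. Given $F$ and $(X_l)$, the conditional mean of $Y$ is $\theta(\bar\nu,x_1,\dots,x_k,X_{k+1},\dots)$. Hence $\PP(F)G^A_\theta(x;\nu)\le\E\Theta(M_AY)$ by \eqref{eq:jensen}.
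\end{proof}

The following lemma replaces finitely many laws close to $\mu$ by a single one. It is what makes our subsequence independent of $A$.

\begin{lemma}\label{lem:merge}
Let $0<\theta'<\theta<1$ and $x^1,\dots,x^m\in\R^k$. Suppose that $\nu^i_j\to\mu$ in $\cP$ as $j\to\infty$, for $i=1,\dots,m$. Then there are $\nu_j\to\mu$ in $\cP$ and $\eps_j\to0$ such that
\[
 G^A_{\theta'}(x^i;\nu^i_j)\le G^A_\theta(x^i;\nu_j)+\eps_j
 \qquad\text{for all $A\in\cA$, all $i\le m$ and all large $j$.}
\]
\end{lemma}

\begin{proof}
Let $Q^i_j$ be the quantile function of $\nu^i_j$. Choose $\delta_j\to0$ so that the Lebesgue measure of $E^i_j=\{|Q^i_j-Q_\mu|>\delta_j\}$ tends to $0$ for each $i$. Put
\[
 \sigma_j(f)=\sum_{i=1}^m\int_{E^i_j}f(Q^i_j)\,ds,\qquad
 p_j=\frac1{1+\sigma_j(1)},\qquad \nu_j=p_j(\mu+\sigma_j).
\]
Since $\Psi(Q^i_j)$ converges in $L_1(0,1)$, we have $\sigma_j(1+\Psi)\to0$. Thus $p_j\to1$ and $\nu_j\to\mu$.

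Fix $i$. Let $R_j$ equal $Q^i_j$ on $E^i_j$ and $Q_\mu$ elsewhere, so that $|R_j-Q^i_j|\le\delta_j$. The law $\rho_j$ of $R_j$ satisfies $\rho_j\le\mu+\sigma_j$. Hence $\nu_j=p_j\rho_j+(1-p_j)\tau_j$ for some $\tau_j\in\cP$.

Let $U_l$, $l\ge1$, be independent and uniform on $(0,1)$. Using independent randomisations, let $X_l$ be $R_j(U_l)$ with probability $p_j$, and a sample from $\tau_j$ otherwise. The $X_l$ are i.i.d.\ with law $\nu_j$, and
\[
 \E[X_l\mid U]=p_jR_j(U_l)+s_j,\qquad s_j:=\bar\nu_j-p_j\bar\rho_j\to0 .
\]
Consider the sequences
\[
 W=(\bar\nu^i_j,x^i,Q^i_j(U_{k+1}),Q^i_j(U_{k+2}),\dots),\qquad
 \widetilde W=\E\bigl[(\bar\nu_j,x^i,X_{k+1},X_{k+2},\dots)\mid U\bigr].
\]
The variables $D_l=p_j(Q^i_j-R_j)(U_l)-s_j$ are i.i.d.\ and bounded by $\delta_j+|s_j|$. Their mean is $D_0:=p_j\bar\nu^i_j-\bar\nu_j$. The sequence $p_jW-\widetilde W$ agrees with $D$ except at $l=1,\dots,k$, where it equals $(p_j-1)x^i_l$. We have $\|M_AD\|_\Theta\le\|D_1\|_\Psi$, and \eqref{eq:cstar} controls the $k$ exceptional coordinates. So $e:=M_A(p_jW-\widetilde W)$ satisfies $\|e\|_\Theta\to0$ as $j\to\infty$, uniformly in $A\in\cA$.

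Fix $t\in(\theta'/\theta,1)$. For large $j$ we have $\theta'/p_j\le t\theta$ and $\|e\|_\Theta\le1-t$. Then $\theta'M_AW\le t\theta M_A\widetilde W+e$. By convexity and \eqref{eq:jensen},
\[
 G^A_{\theta'}(x^i;\nu^i_j)\le t\,\E\Theta(\theta M_A\widetilde W)+(1-t)\,\E\Theta\Bigl(\frac e{1-t}\Bigr)
 \le G^A_\theta(x^i;\nu_j)+\|e\|_\Theta. \qedhere
\]
\end{proof}

Call a method \emph{null} if $A_NX^\nu\to0$ a.s.\ for every $\nu\in\cP$. Let $A^{(m)}$ consist of the rows $N\ge m$ of $A$.

\begin{lemma}\label{lem:tail}
Let $A$ be null with $\kappa_{\Psi,\Theta}(A)<\infty$, and let $\widetilde\Psi$ be a Young function with $\widetilde\Psi(t)/\Psi(t)\to\infty$ as $t\to\infty$. Then $\kappa_{\widetilde\Psi,|\cdot|}(A^{(m)})\to0$, and $\lim_Na_{Nk}=0$ for each $k\ge1$.
\end{lemma}

\begin{proof}
Put $h_m(\nu)=\E M_{A^{(m)}}X^\nu$. By \eqref{eq:lambda} applied to a multiple of $A$, we have $h_1(\nu)\le C(1+\nu(\Psi))$. So $h_m\downarrow0$ pointwise on $\cP$, by dominated convergence. The assertion on columns follows from \eqref{eq:col} with $\Theta=|\cdot|$ and $X_k=\pm1$.

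The set $K_R=\{\nu:\nu(\widetilde\Psi)\le R\}$ is relatively compact in $\cP$. We claim that $h_m\to0$ uniformly on $K_R$. Otherwise there are $m_j\to\infty$ and $\nu_j,\nu\in\cP$ with $\inf_jh_{m_j}(\nu_j)>0$ and $\sum_jd(\nu_j,\nu)<\infty$. The function $Q=\sup_j|Q_{\nu_j}|$ satisfies
\[
 \Psi(Q)\le\Psi(Q_\nu)+\sum_j|\Psi(Q_{\nu_j})-\Psi(Q_\nu)|,
\]
so its law $\rho$ belongs to $\cP$. Symmetrisation and contraction now give the contradiction
\[
 h_{m_j}(\nu_j)\le|\bar\nu_j|\,h_{m_j}(\delta_1)+2h_{m_j}(\rho^s)\to0,
\]
where $\delta_1$ is the point mass at $1$.

Given $\eps>0$, choose $R$ with $1+\Psi\le\eps(\widetilde\Psi+R)$. Outside $K_R$ we have $1+\nu(\Psi)\le2\eps\nu(\widetilde\Psi)$. Thus $h_m(\nu)\le\sup_{K_R}h_m+2C\eps\nu(\widetilde\Psi)$ for all $\nu$. Mixing gives $\limsup_m\kappa_{\widetilde\Psi,|\cdot|}(A^{(m)})\le2C\eps$.
\end{proof}

\section{A Universal Koml\'os-Type Theorem}

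\begin{theorem}\label{thm:main}
Let $\Psi,\Theta$ be Young functions, $(\xi_n)$ a sequence in $\BB_\Psi$, and $\eps>0$. There are an infinite set $I\subset\N$ and $\xi\in\BB_\Psi$, the a.s.\ Ces\`aro limit of every subsequence of $(\xi_n)_{n\in I}$, with the following properties. Let $n_1,n_2,\dots$ be distinct elements of $I$, in any order, and put $\eta=(\xi,\xi_{n_1},\xi_{n_2},\dots)$. Then for every method $A$ with $\kappa(A)<\infty$:
\begin{enumerate}
\item $\|M_A\eta\|_\Theta\le(2+\eps)\kappa(A)$;
\item if $A$ is null, then $A_N\eta\to0$ in order in $L_\Theta$.
\end{enumerate}
If $\Psi\in\Delta_2$, or if $(\Psi(\xi_n))$ is uniformly integrable, then $2+\eps$ can be replaced by $1+\eps$.
\end{theorem}

We first treat uniformly integrable sequences and disjoint sequences separately.

\begin{proposition}\label{prop:ui}
Suppose that $(\Psi(u_n))$ is uniformly integrable, $\E\Psi(u_n)\to a$, and $u_n\to\xi$ weakly in $L_1$. For $0<\theta<1$ and $\delta>0$ there is a subsequence $(\eta_k)$ of $(u_n)$ such that
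\[
 \E\Theta\bigl(\theta M_A(\xi,\eta_1,\eta_2,\dots)\bigr)\le1-\lambda_A+\lambda_Aa+\delta
 \qquad\text{for all }A\in\cA .
\]
\end{proposition}

\begin{proof}
Every tight sequence has a stably convergent subsequence (see \cite{Al} or \cite[Theorem 2.2]{BR}). That is, we may assume that there is a random probability law $\boldsymbol\mu$ with
\[
 \E[\zeta f(u_n)]\to\E[\zeta\boldsymbol\mu(f)]\qquad(\zeta\in L_\infty,\ f\in C_b(\R)).
\]
Uniform integrability gives $\E\boldsymbol\mu(\Psi)=a$ and $\bar{\boldsymbol\mu}=\xi$. In particular, $\boldsymbol\mu$ is a random element of $\cP$. On a product extension of $\Omega$, take $Z_1,Z_2,\dots$ that are i.i.d.\ with law $\boldsymbol\mu$ given $\mathcal F$. Stable convergence implies that $(V,u_n)\to(V,Z_1)$ in law for every $\mathcal F$-measurable $V$ with values in a separable metric space.

\smallskip
\emph{Step 1: Lipschitz envelopes.} Fix $1>\theta_0>\theta_1>\dots>\theta$. Put $C_0=1$ and $C_k=(2k/(1-\theta_0))^k$. For $A\in\cA$, $H\ge C_k$, $x\in\R^k$ and $\mu\in\cP$, let
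\[
 B^{A,H}_k(x;\mu)=\sup_{\nu\in\cP}\bigl\{G^A_{\theta_k}(x;\nu)-Hd(\nu,\mu)\bigr\}.
\]
By \eqref{eq:lambda} and Lemma~\ref{lem:growth},
\begin{equation}\label{eq:envelope}
 0\le G^A_{\theta_k}(x;\mu)\le B^{A,H}_k(x;\mu)\le C_k\,g(x,\mu).
\end{equation}
The function $B^{A,H}_k$ is convex in $x$ and $H$-Lipschitz in $\mu$. For fixed $k$ and $H$, the family $(B^{A,H}_k)_{A\in\cA}$ is therefore equicontinuous at each point of $\R^k\times\cP$.

\smallskip
\emph{Step 2: an approximate form of \eqref{eq:fubini}.} Fix $k\ge1$ and $H'\ge C_{k-1}$. For $x\in\R^{k-1}$ put
\[
 \Gamma_H(x,\mu)=\sup_{A\in\cA}\Bigl(\int B^{A,H}_k(x,y;\mu)\,\mu(dy)-B^{A,H'}_{k-1}(x;\mu)\Bigr)^+.
\]
This is a supremum of continuous functions of $(x,\mu)$, so it is Borel. By \eqref{eq:envelope}, $\Gamma_H\le2C_kg$. We claim that $\Gamma_H\to0$ pointwise as $H\to\infty$.

Fix $(x,\mu)$, numbers $L_j\to\infty$ with $L_j>C_k$, and methods $A^j\in\cA$. The functions $f_j(y)=B^{A^j,L_j}_k(x,y;\mu)$ lie in $\mathcal C_R$, where $R=C_k(1+g(x,\mu))$. Given $\eps>0$, use \eqref{eq:CR} to choose a law $\rho$ with finite support $\{y_1,\dots,y_m\}$ such that $|\rho(f)-\mu(f)|\le\eps$ for all $f\in\mathcal C_R$. Choose $\nu^i_j$ with
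\[
 0\le f_j(y_i)\le G^{A^j}_{\theta_k}(x,y_i;\nu^i_j)-L_j\,d(\nu^i_j,\mu)+1/j .
\]
Lemma~\ref{lem:growth} gives $(L_j-C_k)\,d(\nu^i_j,\mu)\le R(1+\Psi(y_i))+1$. So $\nu^i_j\to\mu$ for each $i$.

Apply Lemma~\ref{lem:merge} with $\theta_k<\theta_{k-1}$ and the points $(x,y_i)$. We get $\nu_j\to\mu$ such that the functions $\tilde f_j(y)=G^{A^j}_{\theta_{k-1}}(x,y;\nu_j)$ satisfy $f_j(y_i)\le\tilde f_j(y_i)+o(1)$. They also lie in $\mathcal C_R$ for large $j$. By \eqref{eq:CR} and \eqref{eq:fubini},
\begin{align*}
 \mu(f_j)&\le\rho(\tilde f_j)+\eps+o(1)\le\nu_j(\tilde f_j)+2\eps+o(1)
 =G^{A^j}_{\theta_{k-1}}(x;\nu_j)+2\eps+o(1)\\
 &\le B^{A^j,H'}_{k-1}(x;\mu)+H'd(\nu_j,\mu)+2\eps+o(1).
\end{align*}
Since $d(\nu_j,\mu)\to0$ and $\eps$ is arbitrary, the claim follows.

\smallskip
\emph{Step 3: selection.} Let $H_0=1$. Suppose that $H_{k-1}$ and $V=(\eta_1,\dots,\eta_{k-1})$ have been chosen. Apply Step 2 with $H'=H_{k-1}$. By dominated convergence, there is $H_k\ge C_k$ with $\E\Gamma_{H_k}(V,\boldsymbol\mu)\le2^{-k-1}\delta$. Next, by Step 1 and Lemma~\ref{lem:rao},
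\[
 \E B^{A,H_k}_k(V,u_n;\boldsymbol\mu)\longrightarrow\E\int B^{A,H_k}_k(V,y;\boldsymbol\mu)\,\boldsymbol\mu(dy)
 \qquad\text{uniformly in }A\in\cA .
\]
Taking $\eta_k=u_n$ with $n$ large enough, we obtain
\[
 \E B^{A,H_k}_k(\eta_1,\dots,\eta_k;\boldsymbol\mu)\le\E B^{A,H_{k-1}}_{k-1}(\eta_1,\dots,\eta_{k-1};\boldsymbol\mu)+2^{-k}\delta
 \qquad(A\in\cA).
\]
By \eqref{eq:lambda}, $B^{A,1}_0(\mu)\le1-\lambda_A+\lambda_A\mu(\Psi)$. Summing and using \eqref{eq:envelope}, we find for every $k$ that
\[
 \E\Theta\bigl(\theta M_A(\xi,\eta_1,\dots,\eta_k,Z_{k+1},Z_{k+2},\dots)\bigr)
 =\E G^A_\theta(\eta_1,\dots,\eta_k;\boldsymbol\mu)\le1-\lambda_A+\lambda_Aa+\delta .
\]
For each $N$, the series $\sum_l|a_{Nl}|(|\eta_l|+|Z_l|)$ converges a.s. Hence $A_N$, applied to the sequence on the left, tends a.s.\ to $A_N(\xi,\eta_1,\eta_2,\dots)$ as $k\to\infty$. Fatou's lemma completes the proof.
\end{proof}

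\begin{lemma}\label{lem:disjoint}
Let $(v_n)$ be disjointly supported with $\E\Psi(v_n)\to b<\infty$. For $0<\theta<1$ and $\delta>0$ there is a subsequence all of whose subsequences $(v'_k)$ satisfy
\[
 \sum_{k\ge1}\E\Theta\bigl(\theta c_k(A)v'_k\bigr)\le\lambda_Ab+\delta\qquad\text{for all }A\in\cA .
\]
\end{lemma}

\begin{proof}
The functions $\varphi_n(c)=\E\Theta(cv_n)\in[0,\infty]$ are convex and nondecreasing on $[0,\infty)$, and vanish at $0$. By Helly's theorem we may assume that they converge pointwise to some $\varphi$.

Fix $A\in\cA$ and $R>1$. Then $p_n:=R\,\PP(v_n\ne0)\to0$. For large $n$, let $\nu$ be the probability law that agrees on $\R\setminus\{0\}$ with $R$ times the symmetrised law of $v_n$. Split the left side of \eqref{eq:col} according to the first $k$ with $X_k\ne0$. With \eqref{eq:lambda}, this gives
\[
 R\sum_{k\ge1}(1-p_n)^{k-1}\varphi_n(c_k)\le1+\lambda_AR\,\E\Psi(v_n).
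\]
Letting $n\to\infty$ and then $R\to\infty$, we get $\sum_k\varphi(c_k)\le\lambda_Ab$.

We may assume that $c^*>0$. The last estimate shows that $\varphi$ is finite on $[0,c^*)$. Being convex and nondecreasing, it is continuous on $[0,\theta c^*]$. Since the $\varphi_n$ are monotone, they converge uniformly there. Choose a subsequence whose $k$th term satisfies $\varphi_n\le\varphi+2^{-k}\delta$ on this interval. Every further subsequence has the same property, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Permuting the columns $k\ge1$ of $A$, or inserting zero columns among them, does not change the law of $(A_NX^\nu)_N$. These operations therefore preserve $\kappa(A)$, $\lambda_A$ and nullity. It is thus enough to treat the increasing enumeration of $I$. For the same reason, the conclusion of Proposition~\ref{prop:ui} passes to further subsequences. We relabel after each extraction below.

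By the Kadec--Pe\l czy\'nski splitting lemma \cite[Lemma 5.2.8]{AK}, an $L_1$-bounded sequence has a subsequence that becomes uniformly integrable after its terms are set to $0$ on suitable disjoint sets $E_n$. Apply this to $(\Psi(\xi_n))$, and put $u_n=\xi_n1_{E_n^c}$ and $v_n=\xi_n1_{E_n}$. Then $(\Psi(u_n))$, and hence $(u_n)$, is uniformly integrable. We may assume that
\[
 u_n\to\xi\text{ weakly in }L_1,\qquad\E\Psi(u_n)\to a,\qquad\E\Psi(v_n)\to b,\qquad a+b\le1 .
\]
By Koml\'os's theorem, we may also assume that the Ces\`aro means of all subsequences of $(u_n)$ converge a.s. Their limit is $\xi$, by uniform integrability. The same holds for $(\xi_n)$, by disjointness, and $\xi\in\BB_\Psi$ by Fatou's lemma. With $u=(\xi,u_1,u_2,\dots)$ and $\eta=(\xi,\xi_1,\xi_2,\dots)$, we have
\begin{equation}\label{eq:split}
 M_A\eta\le M_Au+\sum_{k\ge1}c_k|v_k| .
\end{equation}
At each point, at most one term of the sum is nonzero.

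\smallskip
\emph{The maximal inequality.} By homogeneity it suffices to consider $A\in\cA$. Fix $\theta\in(0,1)$ and $\delta\in(0,1/2)$, and extract according to Proposition~\ref{prop:ui} and Lemma~\ref{lem:disjoint}. By \eqref{eq:split} and convexity,
\[
 \E\Theta\bigl(\tfrac\theta2M_A\eta\bigr)\le\tfrac12(1-\lambda_A+\lambda_Aa+\delta)+\tfrac12(\lambda_Ab+\delta)\le1 .
\]
So $\|M_A\eta\|_\Theta\le2/\theta$. If $(\Psi(\xi_n))$ is uniformly integrable, we take $E_n=\emptyset$. Then Proposition~\ref{prop:ui} alone gives $\|M_A\eta\|_\Theta\le(1+\delta)/\theta$.

Suppose that $\Psi\in\Delta_2$, and let $L=1/(1-\theta)$. Then $(\Psi(Lu_n))$ is uniformly integrable. After discarding finitely many terms, the set $E=\bigcup_nE_n$ satisfies $\sup_n\E[\Psi(Lu_n)1_E]\le\delta$. Put $h=1_{E^c}+L1_E$. Pass to a subsequence along which $\E\Psi(hu_n)$ converges; the limit is at most $a+\delta$. Apply Proposition~\ref{prop:ui} to $(hu_n)$, whose weak limit is $h\xi$. By \eqref{eq:split}, and by convexity with weights $1-\theta$ and $\theta$ on $E$,
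\[
 \Theta(\theta^2M_A\eta)\le\Theta\bigl(\theta M_A(hu)\bigr)+\sum_{k\ge1}\Theta(\theta c_kv_k).
\]
The right side has expectation at most $1+3\delta$. So $\|M_A\eta\|_\Theta\le(1+3\delta)/\theta^2$. In all three cases it remains to take $\theta$ close to $1$ and $\delta$ small.

\smallskip
\emph{Convergence.} Choose $0<t_j\uparrow\infty$ with $\sup_n\E(\Psi(u_n)-t_j)^+\le2^{-j}$, and let $\widetilde\Psi=\sum_{j\ge1}(\Psi-t_j)^+$. This is a Young function with $\widetilde\Psi/\Psi\to\infty$. The variables $\widetilde\Psi(u_n)$ are uniformly integrable, with means at most $1$, and we may assume that these means converge. Apply Proposition~\ref{prop:ui} once more, to the pair $(\widetilde\Psi,|\cdot|)$ with $\theta=1/2$ and $\delta=1$. After this extraction,
\[
 \E M_{A'}u\le4\kappa_{\widetilde\Psi,|\cdot|}(A')\qquad\text{for every method }A'.
\]
Let $A$ be null with $\kappa(A)<\infty$. By Lemma~\ref{lem:tail}, $\E\sup_{N\ge m}|A_Nu|\to0$, so $A_Nu\to0$ a.s. The same lemma and disjointness give $\sum_{k\ge1}a_{Nk}v_k\to0$ a.s. Thus $A_N\eta\to0$ a.s., and (1) supplies the dominating function.
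\end{proof}

We turn to optimality. Say that $\eta$ is \emph{extracted} from $(\xi_n)$ if $\eta_k=\xi_{n_k}$ for some $n_1<n_2<\cdots$, and the Ces\`aro means of this subsequence converge a.s.\ to $\eta_0$. Call a method \emph{admissible for $(\Psi,\Theta)$} if from every bounded sequence in $L_\Psi$ one can extract $\eta$ with $A_N\eta\to0$ in order in $L_\Theta$. We shall use the following criterion \cite[Theorem 4.2]{KR}:
\begin{equation}\label{eq:nabla}
 \Phi\in\Delta_2\iff\text{for some $l>1$, }\ \Phi^*(lt)\ge2l\,\Phi^*(t)\text{ for all large }t .
\end{equation}

\begin{theorem}\label{thm:sharp}
Let the probability space be atomless.
\begin{enumerate}
\item One can extract $\eta$ with $M_A\eta\in L_\Theta$ from every bounded sequence in $L_\Psi$ if and only if $\kappa(A)<\infty$. The method $A$ is admissible if and only if it is null and $\kappa(A)<\infty$. If $0<\kappa(A)<\infty$, no factor below $1$ is possible in Theorem~\ref{thm:main}.
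\item For every $K\in(0,2)$ there are $\Phi\in\Delta_2$, a Young function $\Theta$, a method $A$ with $\kappa_{\Phi^*,\Theta}(A)\le1$, and an a.s.\ convergent sequence in $\BB_{\Phi^*}$, such that every $\eta$ extracted from it satisfies $\|M_A\eta\|_\Theta>K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Sufficiency is Theorem~\ref{thm:main}. An atomless space carries a copy of every exchangeable $Z$, and any $\eta$ extracted from $Z$ has the law of $Z$. This proves the last assertion and the necessity of nullity.

If $\kappa(A)=\infty$, choose exchangeable $Z^j$, $j\ge1$, with $\E\Psi(Z^j_1)\le1$ and $\|M_AZ^j\|_\Theta>j2^j$. Then $\E\Theta(M_AZ^j/j)\ge2^j$. Their mixture $Z$ with weights $2^{-j}$ satisfies $Z_1\in\BB_\Psi$ and $M_AZ\notin L_\Theta$.

\smallskip
(2) Choose $S>1$ with $\ell:=1+1/S<2/K$. Then choose $\beta$ with $\beta(2/K-\ell)>2S$, and an integer $m\ge2\beta S^4$. Define $A$, with two nonzero rows, and two Young functions by
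\begin{gather*}
 M_Ax=\frac12\Bigl|\frac1m\sum_{k=1}^mx_k-x_0\Bigr|+\frac{|x_{m+1}|}S,\\
 \psi(t)=(|t|-1)^++2\beta(|t|-S)^+,\qquad\vartheta(t)=\beta(|t|-\ell)^+ .
\end{gather*}
We claim that every law $\nu$ with a finite first moment satisfies
\begin{equation}\label{eq:onescale}
 \E\vartheta(M_AX^\nu)\le\nu(\psi).
\end{equation}
Write $X^\nu=X'+X''+X'''$, where $X'_k$ is the nearest point to $X_k$ in $[-1,1]$ and $Y_k:=X'_k+X''_k$ is the nearest point in $[-S,S]$. The zeroth coordinate of each sequence is its mean. We always have $M_AX'\le\ell$. We also have $M_AY\le\ell$ outside the event $F=\{|\frac1m\sum_{k=1}^mY_k-Y_0|>2/S\}$. Therefore
\[
 (M_AX^\nu-\ell)^+\le1_FM_AX''+M_AX''' .
\]
Chebyshev's inequality gives $\PP(F\mid X_k)\le S^4/m\le1/(2\beta)$ for every $k\ge1$. Moreover $M_Ax\le\sum_kw_k|x_k|$, with nonnegative weights of total mass $\ell\le2$. Hence $\E\vartheta(M_AX^\nu)\le\E|X''_1|+2\beta\E|X'''_1|\le\nu(\psi)$, as claimed.

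Choose inductively $\gamma_n\ge(2S)^n$ with $\gamma_n\ge2^n\sum_{1\le i<n}\gamma_i\psi(S^{n+1-i})$. Consider the locally finite sums
\[
 \Psi(t)=\sum_{n\ge1}\gamma_n\psi(t/S^n),\qquad\Theta(t)=\sum_{n\ge1}\gamma_n\vartheta(t/S^n).
\]
Summing \eqref{eq:onescale} over the scales gives $\kappa_{\Psi,\Theta}(A)\le1$. By construction,
\[
 \Psi(S^n)\le2^{-n}\gamma_n,\qquad(S-1)\gamma_n\le\Psi(S^{n+1})\le S\gamma_n .
\]
So $\Psi$ is superlinear and $\Psi(S^2t)/\Psi(t)\to\infty$. By \eqref{eq:nabla}, $\Phi:=\Psi^*\in\Delta_2$.

Take disjoint sets $E_j$ with $\PP(E_j)=1/(2S\gamma_j)$, and put
\[
 \xi_n=-\sum_{j<n}S^j1_{E_j}+S^{n+1}1_{E_n}+\sum_{j>n}S^j1_{E_j}.
\]
Then $\E\Psi(\xi_n)\le\frac12+\frac1{2S}\le1$, and $\xi_n\to-\sum_jS^j1_{E_j}$ a.s. Let $\eta$ be extracted along $(n_k)$, and let $j=n_{m+1}$. On $E_j$ we have $\eta_0=-S^j$, $\eta_1=\dots=\eta_m=S^j$ and $\eta_{m+1}=S^{j+1}$. So $M_A\eta=2S^j$ there, and
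\[
 \E\Theta(M_A\eta/K)\ge\PP(E_j)\,\gamma_j\,\vartheta(2/K)=\frac{\beta(2/K-\ell)}{2S}>1. \qedhere
\]
\end{proof}

\begin{remark}
The subsequence in Theorem~\ref{thm:main} cannot also be made independent of $\Theta$, whatever constant is allowed. Let $\Psi(t)=t^2$ and $\xi_n=a_n1_{E_n}$, where $a_n=2^{2^n}$ and the $E_n$ are disjoint with $\PP(E_n)=a_n^{-2}$. Fix a subsequence $(n_k)$, a number $K>0$ and an integer $J>2K^2$.

Take disjoint sets $I_1,\dots,I_J\subset\N$ with $|I_j|=4^j$. Place them so far out that any two of the $a_{n_k}$, $k\in\bigcup_jI_j$, differ by a factor greater than $4^J$. For $k\in I_j$ put $c_k=2^{-j}$ and $s_k=c_ka_{n_k}/K$. With $k$ ranging over $\bigcup_jI_j$, let
\[
 M_Ax=\max_kc_k|x_k|,\qquad\Theta(t)=\sum_ks_k(|t|-s_k/2)^+ .
\]
The numbers $K2^js_k$, $1\le j\le J$, are distinct powers of $2$. Hence
\[
 \sum_k\Theta(c_kt)=\sum_{j,k}2^js_k\bigl(|t|-2^js_k/2\bigr)^+\le4t^2,
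\]
and $\kappa(A)\le4$. On the other hand, $\E\Theta(M_A\eta/K)\ge\sum_kc_k^2/(2K^2)=J/(2K^2)>1$.
\end{remark}

\section{Explicit Criteria}\label{sec:explicit}

Write $f\preceq\Psi$ if there is $C$ with $f(t)\le\Psi(Ct)$ for all large $t$. By convexity, additive and multiplicative constants in $f$ do not affect this relation. For $p\ge1$ and $t\ge0$ put
\[
 \Theta_p(t)=\sum_{1\le k\le t^p}\Theta(tk^{-1/p}),\qquad
 \widehat\Theta_p(t)=\sum_{k\ge1}2^{-k}\,\Theta(tk^{1-1/p}).
\]
Both functions are nondecreasing. If $s\ge1$ and $\Theta(s)\ge1$, then $\Theta_p(st)\ge\lfloor t^p\rfloor$. So $\Theta_p\preceq\Psi$ implies that every law in $\cP$ has a finite $p$th moment.

\begin{theorem}\label{thm:explicit}
Let $\Psi,\Theta$ be Young functions.
\begin{enumerate}
\item Let $1\le p<2$ and $A_Nx=N^{-1/p}\sum_{k=1}^N(x_k-x_0)$. Then $\kappa(A)<\infty$ if and only if $\Theta_p\preceq\Psi$ and $\widehat\Theta_p\preceq\Psi$.
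\item Let $1<p<\infty$ and $A_Nx=\sum_{k\ge1}w_{Nk}(x_k-x_0)$, where, for some $\gamma>0$,
\[
 \sum_k|w_{Nk}|\le1,\qquad\sup_k|w_{Nk}|=O(N^{-\gamma}),\qquad\sup_N|w_{Nk}|\asymp k^{-1/p}.
\]
Then $\kappa(A)<\infty$ if and only if $\Theta_p\preceq\Psi$.
\end{enumerate}
In both cases $A$ is null whenever $\kappa(A)<\infty$. The stated conditions are therefore sufficient for admissibility, and necessary on atomless spaces.
\end{theorem}

For i.i.d.\ sequences and moment conditions of power or $L\log L$ type, results of this kind are classical; see \cite{MZ,Bu,Chow}. The proof follows the usual truncation method.

\begin{proof}
Constants $C$ may change from line to line. They do not depend on the law of $X_1$.

\smallskip
\emph{Necessity.} In both cases $c_k\asymp k^{-1/p}$. If $\kappa(A)<\infty$, then \eqref{eq:col} and \eqref{eq:lambda} give
\[
 \E\Theta\Bigl(\sup_kk^{-1/p}|X_k|\Bigr)\le1+\E\Psi(CX_1)
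\]
for symmetric i.i.d.\ sequences. Fix $s\ge1$ with $\Theta(s)\ge16$. For $t\ge1$, let $X_1=\pm st$ with total probability $y=t^{-p}/2$, and $X_1=0$ otherwise. Each $k\le t^p$ is the first index with $X_k\ne0$ with probability at least $y/2$. Hence
\[
 2\le\frac y2\sum_{k\le t^p}\Theta(stk^{-1/p})\le1+y\Psi(Cst).
\]
The right side is then at most $2y\Psi(Cst)$, and so $\Theta_p(t)\le4\Psi(Cst)$.

In case (1), take also $X_k=\pm t$. With probability $2^{-k-1}$, the sequence starts with exactly $k$ plus signs, and then $M_AX\ge tk^{1-1/p}$. Thus $\frac12\widehat\Theta_p(t)\le1+\Psi(Ct)$.

\smallskip
\emph{Sufficiency.} Let $p'=p/(p-1)$ if $p>1$. Put $\omega(s)=s^p$ for $s>1$. In case (1) with $p>1$, put $\omega(s)=2^{-s^{-p'}}$ for $0<s\le1$. In all remaining cases put $\omega(s)=0$. We shall prove that symmetric i.i.d.\ sequences satisfy
\begin{equation}\label{eq:weak}
 \PP(M_AX>C)\le C\,\E\omega(|X_1|).
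\end{equation}
Granting this, apply it to $X/u$ and integrate against $\Theta'(u)\,du$ over $u\ge1$. We get
\[
 \E\Theta(M_AX/C)\le\Theta(1)+C\,\E T(|X_1|),\qquad T(t):=\int_1^\infty\omega(t/u)\,\Theta'(u)\,du .
\]
For $t\ge1$ we have $\Theta_p(t)\ge\int_1^t\lfloor(t/u)^p\rfloor\Theta'(u)\,du$. For $p>1$ and $t>0$ we have $\widehat\Theta_p(t)\ge\int_t^\infty2^{-(u/t)^{p'}}\Theta'(u)\,du$. So $T\le2\Theta_p+\widehat\Theta_p$ in case (1), and $T\le2\Theta_p$ in case (2). The hypotheses give $T(t)\le C+\Psi(Ct)$ for all $t$. Since $M_A\one=0$, symmetrisation \eqref{eq:sym} and mixing yield $\kappa(A)<\infty$.

It remains to prove \eqref{eq:weak} and nullity. Put $\eps=\E[|X_1|^p1_{\{|X_1|>1\}}]$.

\smallskip
\emph{Case (1).} Let $n$ run through $1,2,4,\dots$. Then $M_AX\le2\sup_nn^{-1/p}\max_{N\le n}|\sum_{k=1}^NX_k|$. For each $n$, split the variables into three parts, according as $|X_k|$ lies in $[0,1]$, $(1,n^{1/p}]$ or $(n^{1/p},\infty)$.

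The probability that, for some $n$, the third part has a nonzero term with $k\le n$ is at most $\sum_nn\,\PP(|X_1|^p>n)\le2\eps$. By Kolmogorov's inequality, the probability that a maximal partial sum of the second part exceeds $n^{1/p}$, for some $n$, is at most
\[
 \sum_nn^{1-2/p}\,\E\bigl[X_1^21_{\{1<|X_1|\le n^{1/p}\}}\bigr]\le C\eps .
\]

Let $Y_k=X_k1_{\{|X_k|\le1\}}$ be the first part. Condition on its moduli, and put $s=\max_{k\le n}|Y_k|$. Its maximal partial sum can exceed $2n^{1/p}$ only if $p>1$, $s>0$ and $n>z:=s^{-p'}\ge1$. In that case put $\tau=2/p-1>0$. By Hoeffding's maximal inequality, the conditional probability is at most
\[
 2\exp(-2n^\tau/s^2)=2\exp\bigl(-2z(n/z)^\tau\bigr)\le2e^{-z}e^{-(n/z)^\tau}=:\chi_n(s).
\]
In the other cases put $\chi_n(s)=0$. Since $s$ is one of $|Y_1|,\dots,|Y_n|$, the unconditional probability is at most $n\,\E\chi_n(|Y_1|)$. Summation over dyadic $n$ gives $\sum_nn\chi_n(s)\le Cze^{-z}\le C2^{-z}$. This proves \eqref{eq:weak}. Nullity is the strong law of Kolmogorov for $p=1$, and that of Marcinkiewicz and Zygmund \cite{MZ} for $1<p<2$.

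\smallskip
\emph{Case (2).} We may assume that $\eps\le1$. The terms with $|X_k|\le1$ contribute at most $1$ to $M_AX$. Let $X'_k=X_k1_{\{|X_k|>1\}}$. Then $\sum_k\PP(c_k|X'_k|>1)\le C\eps$. Outside the union of these events, the remaining terms of row $N$ are
\[
 Y_{Nk}=w_{Nk}X'_k\,1_{\{|w_{Nk}X'_k|\le1\}},\qquad k\ge1 .
\]
They are independent, symmetric and bounded by $1$. With $s=\min(p,2)$, their total variance satisfies $v_N\le\eps\sum_k|w_{Nk}|^s\le C\eps N^{-\gamma(s-1)}$. Bennett's inequality gives $\PP(|\sum_kY_{Nk}|>J)\le2(ev_N/J)^J$. Choose $J\ge1$ with $J\gamma(s-1)>1$ and sum over $N$. This proves \eqref{eq:weak}.

For bounded i.i.d.\ variables, $A_NX\to0$ a.s.\ by Hoeffding's inequality and the Borel--Cantelli lemma, because $\sum_kw_{Nk}^2=O(N^{-\gamma})$. The criterion just proved applies to the pair $(|t|^p,|t|)$ and gives $\E M_AX\le C\|X_1\|_p$. By truncation, a.s.\ convergence extends to all $X_1\in L_p$. So $A$ is null.
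\end{proof}

For example, $\Theta(t)=|t|$ gives $\Theta_1(t)\asymp t\log t$. On an atomless space, $L\log L$ is therefore the largest Orlicz space in which Koml\'os's theorem holds with an integrable dominating function.

\subsection{Application to Dual Orlicz Spaces}

Let $q(\Psi)\in[1,\infty]$ be the lower Matuszewska--Orlicz index of $\Psi$. It is the supremum of the numbers $q$ for which there are $c,t_0>0$ with $\Psi(st)\ge cs^q\Psi(t)$ for all $s\ge1$ and $t\ge t_0$. By \eqref{eq:nabla}, $\Phi\in\Delta_2$ if and only if $q(\Phi^*)>1$. The following form of a standard index criterion is proved in the Appendix.

\begin{lemma}\label{lem:index}
For $p\ge1$, we have $\Psi_p\preceq\Psi$ if and only if $p<q(\Psi)$.
\end{lemma}

The Ces\`aro means of order $\alpha\in(0,1]$ and the Euler means have the respective weights
\[
 w_{Nk}=\binom{N-k+\alpha-1}{N-k}\Big/\binom{N-1+\alpha}{N-1},\qquad
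 w_{Nk}=2^{1-N}\binom{N-1}{k-1}\qquad(1\le k\le N).
\]

\begin{corollary}\label{cor:dual}
Let $\Phi\in\Delta_2$ and $q=q(\Phi^*)\in(1,\infty]$. Every bounded sequence in $L_{\Phi^*}$ has a subsequence, and there is $\xi\in L_{\Phi^*}$, such that each further subsequence $(\eta_k)$, in any order, has the following properties.
\begin{enumerate}
\item Its Ces\`aro means of every order $\alpha\in(1/q,1]$ converge to $\xi$ in order in $L_{\Phi^*}$.
\item If $q>2$, so do its Euler means.
\item If $\Phi^*\in\Delta_2$, then $N^\delta\bigl(\frac1N\sum_{k=1}^N\eta_k-\xi\bigr)\to0$ in order in $L_{\Phi^*}$, for every $\delta$ with $0<\delta<\min(1/2,1-1/q)$.
\end{enumerate}
On an atomless space, the corresponding methods are not admissible in any other case: for $0<\alpha\le1/q$ in (1), for $q\le2$ in (2), and for $\delta>0$ with $\Phi^*\notin\Delta_2$ or $\delta\ge\min(1/2,1-1/q)$ in (3).
\end{corollary}

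\begin{proof}
Apply Theorems~\ref{thm:main} and~\ref{thm:sharp} with $\Psi=\Theta=\Phi^*$. By Stirling's formula, the Ces\`aro weights with $\alpha<1$ satisfy the hypotheses of Theorem~\ref{thm:explicit}(2) with $p=1/\alpha$. The Euler weights satisfy them with $p=2$. The case $\alpha=1$ is Theorem~\ref{thm:explicit}(1) with $p=1$, where $\widehat\Psi_1=\Psi$. Lemma~\ref{lem:index} now settles (1) and (2).

For $0<\delta<1/2$, use Theorem~\ref{thm:explicit}(1) with $p=1/(1-\delta)$. The condition $\Psi_p\preceq\Psi$ means that $\delta<1-1/q$. The condition $\widehat\Psi_p\preceq\Psi$ is equivalent to $\Psi\in\Delta_2$. Indeed, if $\Psi\in\Delta_2$, then $\Psi(tk^\delta)/\Psi(t)$ is bounded by a polynomial in $k$, uniformly for large $t$. Conversely, if $\widehat\Psi_p(t)\le\Psi(Ct)$ and $k^\delta\ge2C$, then $\Psi(2Ct)\le2^k\Psi(Ct)$. Finally, for $\delta\ge1/2$ the method is not null, by the central limit theorem for random signs.
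\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:rao}]
By Skorokhod's theorem we may assume that $V_n\to V$ a.s. The variable $\sup_f|f(V_n)-f(V)|$ is a lower semicontinuous function of $(V_n,V)$, hence measurable. It tends to $0$ a.s.\ by equicontinuity. It is bounded by $g(V_n)+g(V)$, which converges in $L_1$ by Scheff\'e's lemma. So its expectation tends to $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
Suppose that $\Psi(st)\ge cs^q\Psi(t)$ for $s\ge1$ and $t\ge t_0$, where $q>p$ and $\Psi(t_0)>0$. The terms of $\Psi_p(t)$ with $tk^{-1/p}\ge t_0$ add up to at most $c^{-1}\Psi(t)\sum_kk^{-q/p}$. The others add up to at most $t^p\Psi(t_0)=O(\Psi(t))$. Hence $\Psi_p\preceq\Psi$.

Conversely, suppose that $\Psi_p(t)\le\Psi(Ct)$ for large $t$, with $C\ge1$. Put $f(t)=\Psi(t)/t^p$ and $J(t)=\int_1^tf(u)\,du/u$. Comparing the sum with an integral gives $\Psi_p(t)\ge p\,t^pJ(t)$. Together with the monotonicity of $\Psi$, this shows that, for large $t$,
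\[
 J(t)\le C^pf(Ct),\qquad f(t)\le2^{p+1}\bigl(J(2t)-J(t)\bigr).
\]
It follows that $J(2Ct)\ge(1+c_1)J(t)$ for large $t$, with $c_1>0$. By iteration, there is $\delta>0$ with $J(st)\ge c_2s^\delta J(t)$ for $s\ge1$ and large $t$. For $s\ge2C$ we obtain
\[
 f(st)\ge C^{-p}J(st/C)\ge c_3s^\delta J(2t)\ge c_4s^\delta f(t).
\]
For $1\le s\le2C$, an estimate of the same form follows from the monotonicity of $\Psi$. Thus $q(\Psi)\ge p+\delta$.
\end{proof}

\end{document}
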